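\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{On the mean square of the $\zeta$ function\\ and the trapezoidal rule}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dona and Zuniga Alterman (2021) proved an explicit asymptotic formula for
$\int_0^T|\zeta(\tau+it)|^2dt$ for $T\geq100$ and $\frac14\leq\tau\leq\frac34$.
We give a short proof of their theorem, with a single argument for the whole
range of $\tau$ and with constants that can be checked by hand. The proof saves
a factor of $\log T$ and removes the singularity of the error term at
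$\tau=\frac12$. On the critical line the error is at most $10\sqrt T\log T$, an
explicit form of the bound of Ingham (1928). The tools are the dissection of
Atkinson (1949), the trapezoidal rule and a pair of Gaussian weights.
\end{abstract}

\section{Introduction}\label{sec:intro}

The mean square of $\zeta$ on a vertical line of the critical strip has two
main terms. Define the error $\E_\tau(T)$ by
\begin{equation}\label{eq:half}
\int_0^T\left|\zeta\left(\tfrac12+it\right)\right|^2dt
=T\log T+(2\gamma-1-\log(2\pi))T+\E_{\frac12}(T)
\end{equation}
and, for $0<\tau<1$ with $\tau\neq\frac12$, by
\begin{equation}\label{eq:tau}
\int_0^T|\zeta(\tau+it)|^2dt
=\zeta(2\tau)T+\frac{(2\pi)^{2\tau-1}\zeta(2-2\tau)}{2-2\tau}T^{2-2\tau}
+\E_\tau(T).
\end{equation}

Ingham \cite{Ing28} deduced $\E_{\frac12}(T)\ll\sqrt T\log T$ from the
approximate functional equation. Atkinson \cite{Atk39} and Titchmarsh
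\cite[\S7.4]{Tit86} obtained slightly weaker bounds by reducing the problem to
a sum of the divisor function. Atkinson's later formula \cite{Atk49}, which
rests on Vorono\"i summation and the saddle point method, leads to smaller
exponents. Matsumoto \cite{Mat89} and Matsumoto and Meurman \cite{MM93} carried
that formula over to $\frac12<\tau<1$.

Explicit estimates are more recent. Following \cite{DHA19} and \cite{Sim20},
Dona and Zuniga Alterman \cite[Thm.~1.1]{DZA21} used the method of
\cite{Atk39} and \cite[\S7.4]{Tit86} to show that, for $T\geq100$,
\begin{equation}\label{eq:DZA}
|\E_\tau(T)|\leq
\begin{cases}
18.169\,\sqrt T\log^2T&\text{if }\tau=\frac12,\\[2pt]
2.215\,(\frac12-\tau)^{-2}\,T^{\frac32-2\tau}\log^2T
&\text{if }\frac14\leq\tau<\frac12,\\[2pt]
16.839\,(\tau-\frac12)^{-2}\sqrt T\log^2T&\text{if }\frac12<\tau\leq\frac34.
\end{cases}
\end{equation}
Simoni\v c and Starichkova \cite{SS21} then made \cite{Atk49} explicit. They
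obtained a bound of order $T^{\frac13}\log^{\frac53}T$ for $\tau=\frac12$ and
$T\geq1.1\cdot10^{30}$.

Our purpose is to give a simpler proof of \eqref{eq:DZA}. It yields the
following statement.

\begin{theorem}\label{th:main}
Let $T\geq100$. Then
\[
|\E_\tau(T)|\leq
\begin{cases}
10\,T^{\frac32-2\tau}\log T&\text{if }\frac14\leq\tau\leq\frac12,\\[2pt]
10\,\sqrt T\log T&\text{if }\frac12\leq\tau\leq\frac34.
\end{cases}
\]
\end{theorem}

As $\log T>4.6$, we have $10\log T<2.18\log^2T$, so Theorem~\ref{th:main}
contains all three cases of \eqref{eq:DZA}. A slightly sharper version is
Theorem~\ref{th:precise}.

\subsection{Method and plan of the paper}

We enclose the indicator function of $[-T,T]$ between two entire functions made
of Gaussians of width about $\sqrt T$. To the right of the critical strip, the
mean square against such a weight is a double sum over pairs $(n,n+h)$. For each
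$h\neq0$ we apply the trapezoidal rule to the sum over $n$. The diagonal gives
one main term and the integrals give the other. The remainders can be summed
over $h$ for every $\tau>0$, so the resulting identity continues into the strip.
The point is that no cancellation is needed after this: in absolute value, the
remainders add up to $O(T^{1-\tau})$.

Thus we need no approximate functional equation, Stirling formula, convexity
bound, divisor sum, mean value theorem for Dirichlet polynomials, estimate for
oscillatory integrals or machine computation. The functional equation is used
once, to write a main term in its usual form.

Several ingredients come from earlier work. The dissection of the double sum,
and its continuation by a summation formula, are due to Atkinson \cite{Atk49}.
The closest argument is its weighted version in Motohashi \cite[\S4.1]{Mot97}
(see also \cite[\S1]{BM05}), from which we take the way of passing the pole of
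$\zeta$. There the off-diagonal terms become a series of oscillatory integrals
with divisor coefficients; our Lemma~\ref{le:identity} is a variant of that
formula with the remainder left unexpanded. Goldston and Gonek \cite{GG98} and
Conrey and Keating \cite[\S2]{CK15} reach the main terms by replacing
off-diagonal sums with integrals, for long Dirichlet polynomials and smooth
weights. Gaussian smoothing of the mean square appears in Heath-Brown
\cite{HB78}, and one-sided approximation by entire functions is the method of
Beurling and Selberg (see \cite{Vaa85}). What we add is the observation that,
with the weights \eqref{eq:w}, the trivial bound for the remainder already
proves the theorem.

In \S\ref{sec:prelim} we record two standard facts. In \S\ref{sec:mean} we
bound $\E_\tau(T)$ in terms of integrals $I$ and $J_\pm$, which are estimated in
\S\ref{sec:I} and \S\ref{sec:J}. We comment on the constants in
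\S\ref{sec:num}.

\section{Two facts about the Riemann zeta function}\label{sec:prelim}

Let $B(x)=\{x\}^2-\{x\}+\frac16$, so that $|B|\leq\frac16$. Let $k$ be an
integer and $f\in C^2[k,\infty)$, with $f,f''$ integrable and $f,f'$ tending to
$0$ at infinity. Two integrations by parts on each interval $[n,n+1]$ give the
trapezoidal rule, in the form of Euler and Maclaurin:
\begin{equation}\label{eq:trap}
\sum_{n\geq k}f(n)=\int_k^\infty f(x)\,dx+\frac{f(k)}2-\frac{f'(k)}{12}
-\frac12\int_k^\infty B(x)f''(x)\,dx.
\end{equation}

\begin{lemma}\label{le:zeta}
For $\delta>0$, $\Re(s)\geq-1+\delta$ and $|\Im(s)|\geq1$ we have
$\zeta(s)\ll_\delta|s|^2$. For $-1<a\leq3$ with $a\neq1$ we have
\[
0\leq\zeta(a)-\frac1{a-1}\leq1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:trap} and analytic continuation, for $\Re(s)>-1$,
\[
\zeta(s)=\frac1{s-1}+\frac12+\frac s{12}
-\frac{s(s+1)}2\int_1^\infty B(x)x^{-s-2}dx.
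\]
This gives the first claim. For $s=a$, each of the last two terms is at most
$\frac{|a|}{12}\leq\frac14$ in absolute value, which gives the second.
\end{proof}

By a \emph{weight} we mean an even entire function $w$, real on $\R$, that
decays faster than any power of $|t|$ in every horizontal strip. We write
\[
W(u)=\int_\R w(t)e^{itu}dt.
\]
The function $W$ is even. Moving the line of integration shows that $W$, $W'$
and $W''$ are $O_A(e^{-A|u|})$ on $\R$ for every $A>0$.

The next lemma is a well-known form of the functional equation; compare
\cite[\S2.1]{CK15}.

\begin{lemma}\label{le:fe}
If $w$ is a weight and $0<\Re(a)<1$, then
\[
2\zeta(a)\int_0^\infty u^{a-1}W(u)\,du
=\zeta(1-a)\int_\R\left|\frac t{2\pi}\right|^{-a}w(t)\,dt.
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, Fubini's theorem gives
\[
\int_0^\infty u^{a-1}e^{-\varepsilon u}W(u)\,du
=\Gamma(a)\int_\R(\varepsilon-it)^{-a}w(t)\,dt.
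\]
Let $\varepsilon\to0$, using dominated convergence on both sides. Since $w$ is
even, the right side tends to
$\Gamma(a)\cos(\frac{\pi a}2)\int_\R|t|^{-a}w(t)\,dt$. Now apply
$\zeta(1-a)=2(2\pi)^{-a}\Gamma(a)\cos(\frac{\pi a}2)\zeta(a)$
\cite[\S2.1]{Tit86}.
\end{proof}

\section{The mean square for $\frac14\leq\tau\leq\frac34$}\label{sec:mean}

Throughout, $T\geq100$ and $\alpha=\max\{0,1-2\tau\}$. For real $t\neq0$ put
\[
m_z(t)=\zeta(2z)+\zeta(2-2z)\left|\frac t{2\pi}\right|^{1-2z},\qquad
m_{\frac12}(t)=\lim_{z\to\frac12}m_z(t)=\log\left|\frac t{2\pi}\right|+2\gamma.
\]
The main terms in both \eqref{eq:half} and \eqref{eq:tau} add up to
$\int_0^Tm_\tau(t)\,dt$. By symmetry,
\begin{equation}\label{eq:sym}
2\E_\tau(T)=\int_{-T}^T\left(|\zeta(\tau+it)|^2-m_\tau(t)\right)dt.
\end{equation}

Let $g(t)=e^{-t^2/(4T)}$ and $c=\int_\R g=2\sqrt{\pi T}$. We use the two weights
\begin{equation}\label{eq:w}
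w_\pm(t)=\frac1c\int_{-T}^Tg(t-x)\,dx\pm\frac{g(t-T)+g(t+T)}2,
\end{equation}
whose transforms are
\begin{equation}\label{eq:W}
W_\pm(u)=\left(\frac{2\sin(Tu)}u\pm c\cos(Tu)\right)e^{-Tu^2}.
\end{equation}
For $x,y\geq0$ we have $g(x+y)\leq g(x)g(y)$, so
$\frac1c\int_x^\infty g\leq\frac12g(x)$. Hence $\frac1c\int_{-\infty}^xg$ is
within $\frac12g(x)$ of $1$ when $x\geq0$, and of $0$ when $x\leq0$. Taking
$x=t+T$ and $x=t-T$ and subtracting, we get
\[
0\leq\pm\left(w_\pm(t)-\one_{[-T,T]}(t)\right)\leq g(t-T)+g(t+T)
\qquad(t\in\R).
\]
Since $|\zeta|^2\geq0$ and $m_\tau$ is even, \eqref{eq:sym} now gives
\begin{equation}\label{eq:split}
\tfrac12J_--I\leq\E_\tau(T)\leq\tfrac12J_++I,
\end{equation}
where
\[
I=\int_\R|m_\tau(t)|\,g(t-T)\,dt,\qquad
J_\pm=\int_\R\left(|\zeta(\tau+it)|^2-m_\tau(t)\right)w_\pm(t)\,dt.
\]

\begin{proposition}\label{pr:I}
If $\frac14\leq\tau\leq\frac34$, then $I\leq4.2\,T^{\frac12+\alpha}\log T$.
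\end{proposition}

\begin{proposition}\label{pr:J}
If $\frac14\leq\tau\leq\frac34$, then $|J_\pm|\leq50\,T^{1-\tau}+26$.
\end{proposition}

These are proved in the next two subsections. Inserted in \eqref{eq:split},
they give the following.

\begin{theorem}\label{th:precise}
If $T\geq100$ and $\frac14\leq\tau\leq\frac34$, then
\[
|\E_\tau(T)|\leq4.2\,T^{\frac12+\alpha}\log T+25\,T^{1-\tau}+13.
\]
\end{theorem}

Theorem~\ref{th:main} follows, because $1-\tau\leq\frac12+\alpha$ and
$4.2+\frac{25}{4.6}+\frac{13}{46}<10$.

\subsection{The integral $I$}\label{sec:I}

\begin{proof}[Proof of Proposition~\ref{pr:I}]
Write $x=\frac{|t|}{2\pi}$ and $a=1-2\tau\in[-\frac12,\frac12]$.
Lemma~\ref{le:zeta} gives
\[
|m_\tau(t)|\leq\left|\frac{x^a-1}a\right|+1+x^a
\leq\max\{1,x^a\}\,(2+|\log x|)=:\mu(x),
\]
and $|m_\tau(t)|\leq\mu(x)$ also holds when $a=0$.

For $|t|\leq2\pi$ we have $g(t-T)\leq e^{\pi-T/4}\leq e^{-21}$. This range
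contributes to $I$ at most
\[
4\pi e^{-21}\int_0^1x^{-\frac12}(2-\log x)\,dx=32\pi e^{-21}<1.
\]
For $x\geq1$ we have $x\mu'(x)/\mu(x)=\alpha+(2+\log x)^{-1}\in(0,1]$, so
$\mu(x)$ increases and $\mu(x)/x$ decreases. Since
$2-\log(2\pi)<0.04\log T$, for $|t|\geq2\pi$ we obtain
\[
|m_\tau(t)|\leq\mu\left(\frac T{2\pi}\right)\max\left\{1,\frac{|t|}T\right\}
\leq1.04\,T^\alpha(\log T)\left(1+\frac{|t-T|}T\right).
\]
The last factor, integrated against $g(t-T)$, gives $c+4\leq3.95\sqrt T$.
Therefore
$I\leq4.11\,T^{\frac12+\alpha}\log T+1\leq4.2\,T^{\frac12+\alpha}\log T$.
\end{proof}

\subsection{The integrals $J_\pm$}\label{sec:J}

For now let $w$ be any weight. For $y,u>0$ put
\[
F_z(y)=(y(1+y))^{-z}\,W\!\left(\log\left(1+\frac1y\right)\right),\qquad
S(u)=2\sinh\frac u2.
\]
By the decay of $W,W',W''$, the function $F_z$ extends to a $C^2$ function on
$[0,\infty)$ with $F_z(0)=F_z'(0)=0$. Two remainders will appear:
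\begin{align*}
R(z)&=\sum_{h\geq1}h^{-1-2z}\int_0^\infty B(hy)F_z''(y)\,dy,\\
D(z)&=\int_0^\infty\left(S(u)^{2z-2}-u^{2z-2}\right)W(u)\,du.
\end{align*}

\begin{lemma}\label{le:rem}
Let $\sigma=\Re(z)$ and $\beta=4|z|+2$. Then $R$ is holomorphic for $\sigma>0$,
$D$ is holomorphic for $0<\sigma<1$, and in these regions
\begin{align*}
|R(z)|&\leq\frac{\zeta(1+2\sigma)}6\int_0^\infty u^{2\sigma}
\left(u^2|W''|+\beta u|W'|+\beta|z||W|\right)e^{(2\sigma+3)u}du,\\
|D(z)|&\leq\frac{|1-z|}{12}\int_0^\infty u^{2\sigma}|W|\,du.
\end{align*}
\end{lemma}

\begin{proof}
The functions $p(y)=y^{-z}(1+y)^{-z}$ and $u(y)=\log(1+1/y)$ satisfy
\begin{gather*}
|p|\leq y^{-2\sigma},\qquad|p'|\leq2|z|y^{-2\sigma-1},\qquad
|p''|\leq\beta|z|y^{-2\sigma-2},\\
|u'|\leq y^{-2},\qquad|u''|\leq2y^{-3}.
\end{gather*}
As $F_z''=p(u')^2W''(u)+(2p'u'+pu'')W'(u)+p''W(u)$, we get
\[
|F_z''(y)|\leq y^{-2\sigma-2}
\left(y^{-2}|W''(u)|+\beta y^{-1}|W'(u)|+\beta|z||W(u)|\right).
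\]
Integrate, using $y^{-1}=e^u-1\leq ue^u$ and $y^{-2}dy=-e^udu$. Together with
$|B|\leq\frac16$, this gives the bound for $R$.

Next, $S(u)=ue^\lambda$ with $0\leq\lambda\leq\frac{u^2}{24}$, as one sees by
comparing power series. Since $|e^v-1|\leq|v|$ for $\Re(v)\leq0$, we have
$|S(u)^{2z-2}-u^{2z-2}|\leq\frac1{12}|1-z|u^{2\sigma}$, which gives the bound
for $D$. All these majorants are locally uniform in $z$, so $R$ and $D$ are
holomorphic.
\end{proof}

\begin{lemma}\label{le:identity}
If $w$ is a weight and $0<\tau<1$, then
\[
\int_\R\left(|\zeta(\tau+it)|^2-m_\tau(t)\right)w(t)\,dt
=\zeta(2\tau-1)\bigl(2D(\tau)-4\pi w(i(1-\tau))\bigr)-R(\tau).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:zeta}, the integral
\[
M(z)=\int_\R\zeta(z+it)\zeta(z-it)w(t)\,dt
\]
is holomorphic in each of the strips $0<\Re(z)<1$ and $1<\Re(z)<2$.

In the right-hand strip, multiply the two Dirichlet series, integrate termwise
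and separate the diagonal:
\begin{align*}
M(z)&=\zeta(2z)W(0)+2\sum_{h,n\geq1}(n(n+h))^{-z}\,
W\!\left(\log\frac{n+h}n\right)\\
&=\zeta(2z)W(0)+2\sum_{h\geq1}h^{-2z}\sum_{n\geq1}F_z\left(\frac nh\right).
\end{align*}
By \eqref{eq:trap} with $k=0$, the inner sum is
\[
h\int_0^\infty F_z(y)\,dy-\frac1{2h}\int_0^\infty B(hy)F_z''(y)\,dy.
\]
In the first integral put $u=\log(1+1/y)$, so that $y(1+y)=S(u)^{-2}$ and
$dy=-S(u)^{-2}du$. We obtain
\begin{equation}\label{eq:right}
M(z)=\zeta(2z)W(0)+2\zeta(2z-1)\int_0^\infty S(u)^{2z-2}W(u)\,du-R(z).
\end{equation}
The right side is meromorphic for $\Re(z)>\frac12$.

To continue the left side, let $K(z)$ be the integral defining $M(z)$, taken
along $\Im(t)=-1$ instead of $\R$. It is holomorphic on the whole strip
$0<\Re(z)<2$. Put $P(z)=\zeta(2z-1)w(i(1-z))$. The integrand has poles at
$t=\pm i(1-z)$ with residues $\pm iP(z)$, and for $\Re(z)\neq1$ exactly one of
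them lies between the two lines. Hence
\[
M=K+2\pi P\quad\text{if }1<\Re(z)<2,\qquad
M=K-2\pi P\quad\text{if }0<\Re(z)<1.
\]
So \eqref{eq:right} holds for $\frac12<\Re(z)<1$ with $M(z)+4\pi P(z)$ on the
left. In that strip, write $S(u)^{2z-2}=u^{2z-2}+(S(u)^{2z-2}-u^{2z-2})$ and
apply Lemma~\ref{le:fe} with $a=2z-1$. The result is
\[
M(z)+4\pi P(z)=\int_\R m_z(t)w(t)\,dt+2\zeta(2z-1)D(z)-R(z).
\]
Each term here is holomorphic for $0<\Re(z)<1$, by Lemma~\ref{le:rem} and
because the two poles in $m_z$ at $z=\frac12$ cancel. The identity therefore
holds at $z=\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:J}]
Take $w=w_\pm$ and $W=W_\pm$. By Lemma~\ref{le:zeta}, we have
$|\zeta(2\tau-1)|\leq2$ and $\zeta(1+2\tau)\leq3$. Since
$|g(t+ib)|=g(t)e^{b^2/(4T)}$ for real $t$ and $b$, \eqref{eq:w} gives
\[
8\pi|w(i(1-\tau))|\leq8\pi e^{1/400}(1+e^{-25})<26.
\]
We apply Lemmas~\ref{le:rem} and~\ref{le:identity}, with $\beta\leq5$ and
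$\beta\tau\leq\frac{15}4$. The coefficients of $|W|$ coming from $R$ and $D$ add
up to at most $\frac{15}8+\frac14<\frac52$, so
\begin{equation}\label{eq:N}
|J_\pm|\leq26+\frac N2,\qquad
N=\int_0^\infty u^{2\tau}\left(u^2|W''|+5u|W'|+5|W|\right)e^{5u}du.
\end{equation}
It remains to show that $N\leq100\,T^{1-\tau}$.

Let $u>0$ and $x=u\sqrt T$, so that $u\leq\frac x{10}$. On the disc
$|v-u|\leq\frac1T$, each of $|\sin(Tv)|$, $|\cos(Tv)|$ and $|\sin(Tv)/(Tv)|$ is
at most $\cosh1$. On the same disc, $u\leq|v|+\frac1T$ and
$\Re(Tv^2)\geq x^2-2u-\frac1T$. Hence \eqref{eq:W} gives
\begin{align*}
ue^{5u}|W(v)|&\leq4\cosh(1)\left(1+\tfrac{\sqrt\pi}2x\right)e^{-x^2+0.7x+0.01}\\
&\leq4\cosh(1)\,e^{-x^2+1.6x+0.01}\leq23\,e^{-x^2/2},
\end{align*}
where we used $1.6x\leq\frac{x^2}2+1.28$. By Cauchy's inequalities,
\[
ue^{5u}|W^{(j)}(u)|\leq23\,j!\,T^je^{-x^2/2}\qquad(j=0,1,2).
\]
Insert this in \eqref{eq:N} and write $G(b)=\int_0^\infty x^be^{-x^2/2}dx$. Then
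\[
N\leq23\,T^{1-\tau}
\left(2G(2\tau+1)+\frac5{\sqrt T}G(2\tau)+\frac5TG(2\tau-1)\right).
\]
The function $G$ is convex, with $G(0)=G(2)=\sqrt{\pi/2}<1.26$, $G(3)=2$ and
$G(-\frac12)\leq2+G(1)=3$. Thus $G\leq1.63$ on $[0,\frac52]$ and $G\leq3$ on
$[-\frac12,\frac12]$. We conclude that
\[
N\leq23\,(2.5\cdot1.63+0.15)\,T^{1-\tau}<100\,T^{1-\tau}.\qedhere
\]
\end{proof}

\section{Remarks on the constants}\label{sec:num}

\textbf{Larger values of $T$.} We have rounded generously to keep the
arithmetic short. Theorem~\ref{th:precise} shows that, for $T\geq T_0\geq100$,
the constant $10$ of Theorem~\ref{th:main} may be replaced by
\[
4.2+\frac{25+13/\sqrt{T_0}}{\log T_0}.
\]
This is less than $6.1$ for $T_0=10^6$ and less than $4.6$ for $T_0=10^{30}$.
On the critical line, the bound of \cite{SS21} remains stronger for
sufficiently large $T$.

\medskip\noindent
\textbf{The range of $\tau$.} Inequality \eqref{eq:split} and
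Lemmas~\ref{le:rem} and~\ref{le:identity} hold for all $0<\tau<1$. The
restriction to $[\frac14,\frac34]$ enters only in the numerical bounds of
Propositions~\ref{pr:I} and~\ref{pr:J}.

\end{document}
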